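# Minimal elements of the limit weak order for all Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaetz and Gao classified the minimal elements of the limit weak order for affine Weyl groups. We classify them, in terms of words, for every Coxeter group of finite rank. We show that they are the vertices of a flag simplicial complex whose faces are the blocks of the order. We also determine the irreducible groups in which all minimal elements are fully commutative, and those in which all are infinite powers of Coxeter elements.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite. Let $V$ be its geometric representation, with basis $(\alpha_s)_{s\in S}$, form $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$ and roots $\Phi=\Phi^+\sqcup\Phi^-$. A connected subset of the Coxeter diagram is *indefinite* if it is neither spherical nor affine. We count $\tilde A_1$ as affine.

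An infinite word $\mathbf x=s_1s_2\cdots$ is *reduced* if all its prefixes $x_n=s_1\cdots s_n$ are reduced. Its inversion set is
$$N(\mathbf x)=\{\beta_1,\beta_2,\dots\},\qquad \beta_n=x_{n-1}\alpha_{s_n}.$$
Words with the same inversion set represent the same *limit element* $x$. The *limit weak order* is inclusion of inversion sets. Two limit elements lie in the same *block* if their inversion sets differ by a finite set. Blocks are ordered by $[y]\le[x]$ if some representatives satisfy $y'\le x'$. An infinite reduced word is *fully commutative* if all its prefixes are.

Lam and Pylyavskyy [LP] proved that in type $\tilde A_n$ three classes coincide: the minimal limit elements, the fully commutative ones, and the powers $c^\infty$ of Coxeter elements. For the other affine types, they asked for a description of the minimal elements in terms of words, and whether these are always fully commutative.

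### Previous results

**Affine type.** Let $S$ be connected and affine, let $\delta$ span the radical of the form, and put $E=\{\lambda\in V^*:\lambda(\delta)=0\}$. The roots cut $E$ into the faces of a finite Coxeter arrangement, which are simplicial cones. We use the following known description [CP, It, LP]; see also [LT, BS].

> **(Aff)** For each nonzero face $F$, the positive roots that are negative on $F$ form the inversion set of a limit element $t_F$. Each block contains exactly one $t_F$, which is its least element. Moreover $[t_G]\le[t_F]$ if and only if $G\subseteq\overline F$.

We call $F$ the *direction* of the words in this block. The minimal elements are the $t_F$ with $F$ a ray. Gaetz and Gao [GG] and Wang [Wa] gave explicit words for them. Gaetz and Gao also proved that infinite Coxeter elements and fully commutative words are minimal in affine type, and related them to particular nodes of the diagram.

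**Other types.** Lam and Thomas [LT] identified blocks with strata of the Tits boundary of the Davis complex, and each block with the weak order of a reflection subgroup. For word hyperbolic $W$ they proved that blocks are finite and pairwise incomparable. They also treated groups with isolated flats, and asked when the poset of blocks is graded, shellable, and so on.

For general indefinite groups, there are results on special limit elements. Caprace and Marquis [CM] analysed the walls crossed by the axis of an element, which is the periodic case. Ma, Wang and Yang [MWY] proved that $W$ acts minimally on the space of limit elements, and that the generic "Myrberg" points have singleton blocks. I know of no previous classification of the minimal words for general $W$.

### New results

Let $J(\mathbf x)$ be the set of letters occurring infinitely often in $\mathbf x$. Call $\mathbf x$ *pure* if it has no other letters. Every word has a pure tail.

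For a component $K$ of $J(\mathbf x)$, let $\mathbf x^K$ be obtained from a pure tail by deleting the letters outside $K$. This is an infinite reduced word, so $K$ is not spherical. Put
$$\rho(\mathbf x)=\sum_K\rho_K,\qquad 
\rho_K=\begin{cases}1&K\text{ indefinite},\\ \dim(\text{direction of }\mathbf x^K)&K\text{ affine}.\end{cases}$$
Changing the tail moves the direction by an element of $W_K$, so it does not change $\rho_K$.

**Theorem 1 (rigidity).** *Let $S$ be connected and indefinite, and let $J(\mathbf x)=S$. Then the block of $x$ is finite and contains every limit element comparable with $x$.*

No hyperbolicity, periodicity or genericity is assumed here.

**Theorem 2 (classification).** *In any Coxeter group of finite rank, an infinite reduced word $\mathbf x=s_1s_2\cdots$ represents a minimal element if and only if the following hold.*

- **(M1)** *$J=J(\mathbf x)$ is connected.*
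- **(M2)** *For every $k$ there is $n>k$ such that $s_k\cdot(s_{k+1}\cdots s_{n-1}s_ns_{n-1}\cdots s_{k+1})$ has infinite order.*
- **(M3)** *If $J$ is affine, the direction of $\mathbf x^J$ is a ray.*

*The set of these words is accepted by a finite Büchi automaton.*

**Theorem 3 (structure).** *Let $M(x)$ be the set of minimal elements below a limit element $x$.*

1. *$|M(x)|=\rho(\mathbf x)$.*
2. *$[y]\le[x]$ if and only if $M(y)\subseteq M(x)$. The least element of $[x]$ has inversion set $\bigcup_{y\in M(x)}N(y)$.*
3. *The sets $M(x)$ are the nonempty faces of a flag simplicial complex.*

Thus the poset of blocks always has a rank function, and all its closed intervals are Boolean. This partly answers the question of Lam and Thomas, who anticipated a link with Hagen's simplicial boundary in the right-angled case.

**Theorem 4.** *Let $W$ be infinite and irreducible.*

1. *For every Coxeter element $c$, the limit element $c^\infty$ is minimal. So is every reduced periodic word whose set of letters is connected and indefinite.*
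2. *A fully commutative word $\mathbf x$ is minimal if and only if $J(\mathbf x)$ is connected and each letter fails to commute with some later letter.*
3. *All minimal elements are fully commutative if and only if $W$ is right-angled, of type $\tilde A_n$, or of type $\tilde C_2$.*
4. *All minimal elements have the form $c^\infty$ if and only if $W$ has type $\tilde A_n$.*

So the equivalence of Lam and Pylyavskyy characterizes $\tilde A_n$ among all infinite irreducible Coxeter systems. The affine cases of Theorems 2–4 are essentially contained in the work cited above. The contribution here is the extension to every Coxeter system of finite rank.

## 2. Preliminaries

Write $N(w)=\Phi^+\cap w\Phi^-$, and write $\le$ for inclusion of inversion sets, finite or infinite. Let $r_\alpha$ be the reflection in $\alpha$. The *height* of a vector is the sum of its coefficients. For $K\subseteq S$ we use the usual notation $W_K,V_K,\Phi_K$. Let $K^\perp$ be the set of elements of $S\setminus K$ that commute with all of $K$. A reduced word uses only letters of $K$ if and only if its inversions lie in $\Phi_K$.

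We use three known facts.

**(F1)** For roots $\alpha\neq\pm\beta$, the product $r_\alpha r_\beta$ has finite order if and only if $|(\alpha,\beta)|<1$. Only finitely many values $(\alpha,\beta)$ lie in $(-1,1)$. Any two roots in an inversion set satisfy $(\alpha,\beta)>-1$. See [BB, §4.5]. The last statement holds because otherwise some $N(w)$ would contain the infinitely many roots in their positive span.

**(F2)** A positive root $\gamma$ *dominates* a positive root $\beta$ if every $N(w)$ containing $\gamma$ contains $\beta$. This is a partial order, and $\beta,\gamma$ are comparable if and only if $(\beta,\gamma)\ge1$ [BH]. Let $h(\gamma)<\infty$ be the number of positive roots dominated by $\gamma$. Every level set of $h$ is finite [BH, Fu]. Also,
$$|(\gamma,\alpha_s)|<1\ \Longrightarrow\ h(s\gamma)=h(\gamma),$$
since neither root dominates $\alpha_s$, and $s$ matches the roots they dominate.

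**(F3)** If no component of $K$ is spherical, the centralizer of $W_K$ is $W_{K^\perp}$. See [De] and [CM, Lemma 2.1].

The next lemma is also known; for (a) see [NR].

**Lemma 5.**

(a) *There is an integer $d$ such that any set of roots with $|(\alpha,\beta)|<1$ for all distinct members has at most $d$ elements.*

(b) *The coefficients of roots take only finitely many values in each bounded interval. In particular, only finitely many positive roots have height below a given bound.*

*Proof.* (a) Let $A$ be the finite set of values in (F1). For $\alpha$ in the given set, the polynomial $\prod_{a\in A}((\alpha,v)-a)$ in $v$ is nonzero at $\alpha$ and zero at the other members. These polynomials are therefore linearly independent, and they have degree $|A|$.

(b) The nonzero coefficients of positive roots of finite rank two standard parabolic subgroups form a finite set of numbers $\ge1$. Together with $0$ and $1$ they generate a semiring $R$ that meets every bounded interval in a finite set.

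We show by induction on $\ell(w)$ that a positive root $w\alpha_s$ has coefficients in $R$. If $w\ne1$, choose a right descent $t$ of $w$. Write $w=vu$, with $u\in W_{\{s,t\}}$ and $v$ minimal in its coset. Then $\ell(v)<\ell(w)$, the roots $v\alpha_s,v\alpha_t$ are positive, and $u\alpha_s=a\alpha_s+b\alpha_t$ with $a,b\in R$. The claim follows. ∎

**The action of $W$.** For a limit element $x$, put
$$\Sigma(x)=\{\alpha\in\Phi:x_n^{-1}\alpha\in\Phi^-\text{ for all large }n\}=N(x)\cup-(\Phi^+\setminus N(x)).$$
This set contains exactly one root from each pair $\pm\alpha$. It also contains every root that is a positive combination of its members.

For $s\in S$, either $s\mathbf x$ is reduced, or $\alpha_s=\beta_k$ for some $k$. In the second case, deleting $s_k$ gives a reduced word whose long prefixes are the $sx_n$. Hence for each $w\in W$ there is a reduced word $w\mathbf x$ that shares a tail with $\mathbf x$ and whose long prefixes are the $wx_n$. Since $\Sigma(wx)=w\Sigma(x)$, this defines an action on limit elements.

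The sets $N(wx)$ and $wN(x)$ differ by a finite set. If $u\in W$ and $u\le x$, then
$$N(x)=N(u)\sqcup uN(u^{-1}x).\tag{1}$$

## 3. The least element of a block

Blocks have least elements by [LT]. We need an explicit description, which we prove directly. Define
$$D(x)=\{\alpha\in\Phi:(\alpha,\beta)\ge1\text{ for infinitely many }\beta\in N(x)\},$$
$$P(x)=\{\alpha\in\Phi:|(\alpha,\beta)|<1\text{ for all but finitely many }\beta\in N(x)\}.$$
These sets depend only on the block of $x$ and are $W$-equivariant. The set $P(x)$ is the complement of $D(x)\cup-D(x)$.

**Lemma 6.** *We have $D(x)\subseteq\Sigma(x)$, and hence*
$$N(x)=(D(x)\cap\Phi^+)\sqcup(N(x)\cap P(x)).\tag{2}$$
*The block of $x$ has a least element $x^\flat$, with $N(x^\flat)=D(x)\cap\Phi^+$. Moreover, $x=x^\flat$ if and only if $\mathbf x$ satisfies* (M2).

*Proof.* Let $\alpha\in D(x)$. By equivariance we may assume $\alpha\in\Phi^-$. Some $\beta\in N(x)$ has $(-\alpha,\beta)\le-1$, so $-\alpha\notin N(x)$ by (F1). Thus $\alpha\in\Sigma(x)$, and (2) follows.

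Put $P=P(x)$ and $\Sigma=\Sigma(x)$. The set $N(x)\cap P$ is finite. Otherwise we could inductively choose infinitely many of its members with pairwise products in $(-1,1)$, contradicting Lemma 5(a).

Suppose $\beta\in N(x)\cap P$, and let $r=r_\beta$. We claim that $rx\in[x]$ and $|N(rx)\cap P|<|N(x)\cap P|$.

For large $n$, the roots $\gamma_n=-x_n^{-1}\beta$ are positive and satisfy
$$\gamma_n=s_n\gamma_{n-1},\qquad |(\gamma_{n-1},\alpha_{s_n})|=|(\beta,\beta_n)|<1.\tag{3}$$
By (F2) they take finitely many values. Therefore
$$|N(rx_n)\,\triangle\,N(x_n)|=\ell(x_n^{-1}rx_n)=\ell(r_{\gamma_n})$$
is bounded. So $rx\in[x]$, and consequently $rP=P$.

Split $P\cap\Phi^+$ into the finite set $P_1=P\cap N(r)$ and its complement $P_2$. Then $rP_1=-P_1$ and $rP_2=P_2$, so
$$|N(x)\cap P|=|P_1\cap\Sigma|+|P_2\cap\Sigma|,\qquad |N(rx)\cap P|=|P_1\setminus\Sigma|+|P_2\cap\Sigma|.$$
Consider the involution $\alpha\mapsto-r\alpha$ of $P_1$. The vector $\alpha-r\alpha$ is a positive multiple of $\beta\in\Sigma$, so every orbit meets $\Sigma$. One orbit is $\{\beta\}$. Hence $|P_1\setminus\Sigma|<|P_1\cap\Sigma|$, which proves the claim.

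Iterating gives an element $x^\flat\in[x]$ with no inversions in $P$. It is least in its block by (2).

Finally, by (F1), condition (M2) says that for every $k$ there is $n>k$ with $(\beta_k,\beta_n)\ge1$. In that case $\beta_n$ dominates $\beta_k$, because $N(x_k)$ contains $\beta_k$ but not $\beta_n$. By transitivity of dominance, (M2) is equivalent to $N(x)\subseteq D(x)$. ∎

If $N(y)\setminus N(x)$ is finite, then $D(y)\subseteq D(x)$. Therefore
$$[y]\le[x]\iff N(y)\setminus N(x)\text{ is finite}\iff y^\flat\le x^\flat.\tag{4}$$
In particular, the order on blocks is $W$-invariant, and **the minimal limit elements are exactly the least elements of the minimal blocks**.

We also have
$$y\le x\ \Longrightarrow\ N(x)\setminus N(y)\subseteq P(y).\tag{5}$$
Indeed, a root of $N(x)\setminus N(y)$ lies neither in $D(y)\subseteq\Sigma(y)$ nor in $-D(y)\subseteq-\Sigma(x)$.

## 4. Rigidity

The main tool is the following statement about the Tits cone. Its proof is an argument with the numbers game.

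**Lemma 7.** *Suppose $J(\mathbf x)=S$. Let $f\in V^*$, and suppose there is $u\in W$ with $f(u\alpha_s)\ge0$ for all $s\in S$. If $f$ is bounded on $N(x)$, then $f=0$.*

*Proof.* Replacing $f$ by $f\circ u$ and $\mathbf x$ by $u^{-1}\mathbf x$, we may assume $f\ge0$ on $\Phi^+$. Choose $b$ with $0\le f(\beta_n)\le b$ for all $n$. The functionals $f_n=f\circ x_n$ satisfy
$$f_n(\alpha_t)=f_{n-1}(\alpha_t)-2(\alpha_t,\alpha_{s_n})f(\beta_n).\tag{6}$$

Fix $t\in S$. At a step with $s_n\ne t$, the value on $\alpha_t$ does not decrease. At a step with $s_n=t$, it changes from $f(\beta_n)\le b$ to $-f(\beta_n)\ge-b$. Since $t$ occurs infinitely often, $|f_n(\alpha_t)|\le b$ for all $n$.

All $f(\alpha_s)$ are nonnegative, and the coefficients of a root have a common sign. So Lemma 5(b) shows that $f(\Phi)\cap[-b,b]$ is finite. Hence there are only finitely many distinct functionals $f_n$.

The number of positive roots on which $f_n$ is negative equals
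$$\#\{k\le n:f(\beta_k)>0\},$$
through the bijection $\gamma\mapsto-x_n\gamma$. This number is therefore bounded, so $f(\beta_n)=0$ for all $n$ greater than some $m$. By (6), $f_n=f_m$ for $n\ge m$. Thus $f_m(\alpha_{s_n})=f(\beta_n)=0$ for all $n>m$. Every letter occurs among these $s_n$, so $f_m=0$ and $f=0$. ∎

We apply the lemma first to one root, then to a sum of two roots. The resulting dichotomy between commuting and affine behaviour was suggested by the Caprace–Przytycki grid lemma in [CM], which we do not use.

**Lemma 8.** *Let $\mathbf y$ be pure, with $K=J(\mathbf y)$. Then $P(y)\subseteq\Phi_K\cup\Phi_{K^\perp}$. Every word representing a limit element $x\ge y$ uses only letters of $K\cup K^\perp$.*

*Proof.* Let $\beta\in P(y)\setminus\Phi_K$ be positive. It has a positive coefficient outside $K$, so $W_K\beta\subseteq\Phi^+$. Choose $u\in W_K$ minimizing the height of $u\beta$. Then $(u\beta,\alpha_s)\le0$ for all $s\in K$.

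The functional $-(\beta,\cdot)$ on $V_K$ is bounded on $N(y)$, so it vanishes by Lemma 7 applied to $W_K$. Hence $r_\beta$ centralizes $W_K$, and $\beta\in\Phi_{K^\perp}$ by (F3). The last assertion follows from (5). ∎

**Lemma 9.** *If $S$ is connected and indefinite and $J(\mathbf x)=S$, then $P(x)$ is finite.*

*Proof.* Suppose not. Since $P(x)=-P(x)$, Lemma 5(a) gives $\beta,\gamma\in P(x)$ with $\beta\ne\pm\gamma$ and $(\beta,\gamma)\le-1$.

Some $w\in W$ sends $\beta,\gamma$ to roots of the same sign. To see this, choose $w$ with $w\beta=\alpha_s$, and replace it by $sw$ if $w\gamma$ is negative. After negating both roots if necessary, some $w$ makes both positive. Among such $w$, choose one minimizing the height of $v=w(\beta+\gamma)$. This step is standard in the theory of the imaginary cone; compare [Dy].

We have $(v,w\beta)=(v,w\gamma)=1+(\beta,\gamma)\le0$. So if $(v,\alpha_s)>0$, then $\alpha_s\notin\{w\beta,w\gamma\}$, and $sw$ contradicts the choice of $w$. Thus $(v,\alpha_s)\le0$ for all $s$.

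The functional $-(\beta+\gamma,\cdot)$ is bounded on $N(x)$, so it vanishes by Lemma 7. Hence $v$ is a nonzero nonnegative vector in the kernel of the Gram matrix $G$. The matrix $I-G$ is nonnegative and irreducible, so by Perron–Frobenius its spectral radius is $1$. Thus $G$ is positive semidefinite, contradicting indefiniteness. ∎

**Proof of Theorem 1.** The block is finite by Lemma 9 and (2). If $y\ge x$, then $N(y)\setminus N(x)$ is finite by Lemma 9 and (5).

Now let $y\le x$, and put $K=J(\mathbf y)$. Remove a prefix $u$ of $\mathbf y$ to obtain a pure tail. By (1), $u^{-1}y\le u^{-1}x$. The word $u^{-1}\mathbf x$ contains every letter, so Lemma 8 gives $S=K\cup K^\perp$. Since $S$ is connected, $K=S$. Lemma 9 now applies to $y$, and $N(x)\setminus N(y)$ is finite by (5). ∎

## 5. Structure and classification

**Proof of Theorem 3.** Let $L(x)$ be the poset of blocks $\le[x]$, with a bottom element added. Its atoms are the blocks of the members of $M(x)$. We claim:

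> $L(x)$ is Boolean of rank $\rho(\mathbf x)$, and $N(x)$ differs from $\bigcup_{y\in M(x)}N(y)$ by a finite set.

Both assertions are $W$-invariant, so we may assume that $\mathbf x$ is pure. Then $N(x)=\bigsqcup_KN(x^K)$, where $K$ runs over the components of $J(\mathbf x)$.

By (4), each block below $[x]$ has a representative $y\le x$. Such a $y$ is a word in $J(\mathbf x)$, and it splits into finite or infinite reduced words $y^K\le x^K$. Conversely, any such family of words, not all finite, can be interleaved to give a limit element $y\le x$. By (4) we obtain
$$L(x)\cong\prod_K L(x^K).$$

If $K$ is indefinite, $L(x^K)$ is a two-element chain by Theorem 1. If $K$ is affine and $x^K$ has direction $F$, then $L(x^K)$ is the face lattice of the simplicial cone $\overline F$, by (Aff). In that case a root is negative on $F$ exactly when it is negative on some extreme ray of $\overline F$. This proves the claim.

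Part 1 follows. The claim and (4) give the equivalence in part 2. The claim also gives $D(x)=\bigcup_{y\in M(x)}D(y)$, and intersecting with $\Phi^+$ gives the formula for $N(x^\flat)$. Since $L(x)$ is Boolean, every nonempty subset of $M(x)$ has the form $M(y)$. So these sets form a simplicial complex.

It remains to prove that the complex is flag: minimal elements $y_1,\dots,y_m$ that have upper bounds in pairs have a common upper bound. We use induction on $|S|$.

By (4), this is a $W$-invariant statement about minimal blocks. Condition (M2) passes to tails, so after translating the blocks we may assume that $y_1$ is represented by a pure word. Its set of letters $K$ is connected, by part 1.

By Lemma 8, every $y_i$ is a word in $K\cup K^\perp$. By minimality, it is a word in $K$ or a word in $K^\perp$. By part 2, each pair $y_i,y_j$ has an upper bound with inversion set $N(y_i)\cup N(y_j)$. So each of the two families is pairwise bounded within its own parabolic subgroup.

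The family in $K^\perp$, if nonempty, has an upper bound there by induction. For the family in $K$ there are two cases.

- If $K$ is indefinite, Theorem 1 shows that the family consists of $y_1$ alone.
- If $K$ is affine, its members correspond to rays $\mathbb R_{>0}\lambda_i$, any two of which lie in a common closed face. No root is positive on one $\lambda_i$ and negative on another. So $t_F$ is an upper bound, where $F$ is the face containing $\sum\lambda_i$.

Interleaving the upper bounds of the two families finishes the proof. ∎

**Proof of Theorem 2.** By Theorem 3, the block $[x]$ is minimal if and only if $\rho(\mathbf x)=1$. This is the conjunction of (M1) and (M3). By Lemma 6, $x$ is least in its block if and only if (M2) holds. This proves the classification.

For the automaton, recall that the languages accepted by Büchi automata are closed under Boolean operations. Reducedness is recognizable by [BH] (see also [BB, §4.8]), and so is any condition on $J(\mathbf x)$.

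For a reduced word, put $\gamma_{k,n}=s_n\cdots s_{k+1}\alpha_{s_k}=-x_n^{-1}\beta_k$. Condition (M2) fails exactly when, for some $k$,
$$|(\gamma_{k,n-1},\alpha_{s_n})|<1\quad\text{for all }n>k.$$
While these inequalities hold, $\gamma_{k,n}$ stays in the finite set $h^{-1}(1)$. An automaton can therefore guess $k$ and check them.

Finally, assume (M1) and (M2), with $J$ affine. By (Aff), condition (M3) holds exactly when all inversions of some pure tail are negative on a single ray of the arrangement of $J$. An automaton can guess the tail and the ray, and track the image of the ray under the inverse of the current prefix. There are only finitely many rays. ∎

**Example.** Condition (M2) cannot be dropped, even when $J=S$ is indefinite. Let $S=\{s,t,u\}$ with all three labels equal to $5$, and let $w=tsts\,utut\,susu$. No braid move applies to a power of this word, so $w^\infty$ and $sw^\infty$ are reduced. The braid relations give $sw=ws$, and hence $w^\infty<sw^\infty$.

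## 6. Coxeter elements and full commutativity

In this section $W$ is infinite and irreducible. By Speyer's theorem [Sp], $c^\infty$ is reduced for every Coxeter element $c$.

**Proof of Theorem 4(1).** Let $w^\infty$ be a reduced periodic word. Then $\beta_{k+j\ell(w)}=w^j\beta_k$. By Lemma 5(a) and (F1), there are $0\le i<j$ with $(w^i\beta_k,w^j\beta_k)\ge1$. Hence $(\beta_k,w^{j-i}\beta_k)\ge1$, so (M2) holds. Theorem 2 now settles the indefinite case.

For affine $W$, minimality of $c^\infty$ is proved in [GG]. Here is a proof without case analysis. Since $c\cdot c^\infty=c^\infty$, the element $c$ stabilizes the direction $F$ of $c^\infty$, and so fixes $F$ pointwise. Write $c=sc'$, where $c'$ is a Coxeter element of the finite group $W_{S\setminus\{s\}}$. The element $c'$ fixes no nonzero vector of $E\cong V_{S\setminus\{s\}}^*$. So the fixed space of $c$ in $E$ meets the fixed hyperplane of $s$ trivially. Thus $\dim F=1$. ∎

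**Proof of Theorem 4(2).** Give the positions of $\mathbf x$ the heap order, generated by $k\prec n$ whenever $k<n$ and $m_{s_ks_n}\ne2$. The reduced words of a fully commutative element are the linear extensions of its heap [St]. So the limit elements below $x$ correspond to the infinite lower sets $I$, with inversion sets $\{\beta_k:k\in I\}$.

If a letter commutes with all later letters, it cannot recur, by reducedness. Deleting its position then gives a proper infinite lower set. If $J(\mathbf x)$ is disconnected, we obtain one by deleting from a pure tail all letters of one component.

Conversely, assume both conditions, and let $I$ be an infinite lower set. It contains infinitely many occurrences of some $s\in J(\mathbf x)$. It therefore contains all occurrences of $s$ and of its neighbours. By connectedness, it contains all occurrences of letters of $J(\mathbf x)$. Every position begins an infinite ascending chain, so it lies below such an occurrence. Hence $I$ contains every position. ∎

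The remaining parts need a supply of minimal elements. The next lemma is close to the results on Myrberg points in [MWY]. We derive it from Theorem 2.

**Lemma 10.** *If $S$ is connected and indefinite, every $w\in W$ lies below uncountably many minimal elements.*

*Proof.* Let $U=\{u\in W:\ell(u)\le\ell(w)\}$. We first recall a property of the Demazure product:
$$\text{for every }g\in W\text{ there is }u\in U\text{ with }ug\ge w.\tag{7}$$
To prove it, write $w=sw'$ with $\ell(w')<\ell(w)$. By induction, choose $v=u'g\ge w'$ with $\ell(u')\le\ell(w')$. If $\ell(sv)>\ell(v)$, then $sv\ge w$. Otherwise, apply the exchange condition to a reduced word for $v$ beginning with $w'$. The deleted letter lies after $w'$, so $v\ge w$.

Next we show that any $w$ has extensions $v\ge w$ of each of three kinds.

*(i) Every letter occurs in $w^{-1}v$.* By (7), some $u$ satisfies $uc^j\ge w$ for infinitely many $j$. For large $j$, the elements $uc^j$ are prefixes of the word $uc^\infty$. Take $v=uc^{j+1}$ for such a $j$.

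*(ii) For each $\beta\in N(w)$ there is $\beta'\in N(v)\setminus N(w)$ with $(\beta,\beta')\ge1$.* If this fails for $\beta$, then $h(-v^{-1}\beta)=h(-w^{-1}\beta)$, as in (3). So $v^{-1}\beta$ lies in a finite set $Q$ depending only on $w$.

Every orbit of roots is infinite, since it meets $N(c^\infty)$ in an infinite set. Neumann's separation lemma [Ne] says that when all orbits of a group are infinite, any finite set can be moved off any other finite set. Choose $g$ with $gQ\cap U^{-1}N(w)=\varnothing$, and take $v=ug$ from (7).

*(iii) $v\not\le z$, for a prescribed limit element $z$.* By Lemma 5(a) and Dilworth's theorem, $N(z)$ is a union of $d$ dominance chains. If $v\le z$, then $N(v)$ meets each chain in an initial segment. So at most $(n+1)^d$ elements of length at most $n$ lie below $z$. However, $W$ has exponential growth [Ha], and by (7) so does $\{v:v\ge w\}$.

Given a countable list $z_1,z_2,\dots$, start at $w$ and repeatedly apply (i), (ii) and (iii), using $z_i$ in round $i$. The resulting infinite reduced word has $J=S$ and satisfies (M2). It is minimal by Theorem 2, and it differs from every $z_i$. ∎

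**Proof of Theorem 4(3).** In a right-angled group every element is fully commutative. Type $\tilde A_n$ is treated in [LP].

In type $\tilde C_2$, label the diagram so that $m_{01}=m_{12}=4$. There are eight rays, hence eight minimal elements. Consider the words
$$(012)^\infty,\quad(120)^\infty,\quad(201)^\infty,\quad(210)^\infty$$
and the four shifts of $(0121)^\infty$. Commutations never produce a repeated adjacent letter or an alternating factor of length four. So these words are reduced and fully commutative, and they are minimal by part 2. They represent distinct elements, since their pairs of subwords on $\{0,1\}$ and $\{1,2\}$ differ. Thus they are all the minimal elements.

In each remaining case we find a minimal element that is not fully commutative.

- If $W$ is indefinite and not right-angled, choose $s,t$ with $3\le m_{st}<\infty$. Apply Lemma 10 to the longest element of $W_{\{s,t\}}$.
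- An affine diagram other than $\tilde A_n$ and $\tilde C_n$ has a leaf $s$ whose neighbour $t$ satisfies $m_{st}=3$. If $c$ begins with $st$, then $sts\le c^\infty$.
- In type $\tilde C_n$ with $n\ge3$, use the usual coordinates, with $\alpha_1,\alpha_2$ positive multiples of $e_1-e_2,\ e_2-e_3$. Both are negative on the ray $F$ spanned by $e_3-e_1$. So $t_F$ lies above the longest element of this $A_2$ subgroup. ∎

**Proof of Theorem 4(4).** Type $\tilde A_n$ is treated in [LP]. In indefinite type there are uncountably many minimal elements by Lemma 10, but only finitely many Coxeter elements.

In the other affine types the diagram is a tree. As in [GG, §4], all Coxeter words are then related by rotations and commutations, so the directions of the $c^\infty$ lie in one $W$-orbit. But there are $|S|-1\ge2$ orbits of rays. ∎

**Remark.** We have not used the theorem of [GG] that the fully commutative directions are the minuscule and cominuscule ones. As stated in the January 2021 version, it needs an exception in type $\tilde G_2$. With $m_{01}=3$ and $m_{12}=6$, the word $(01212)^\infty$ is fully commutative, although $G_2$ has no minuscule or cominuscule node.
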